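\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbf R}
\newcommand{\Sun}{\mathbf S^1}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathcal W}
\newcommand{\WW}{\mathbb W}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mK}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

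\title[Sharp quenched fluctuations for plane rotators]{Sharp rates and sharp conditions on the disorder for the quenched fluctuations of plane rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ mean-field plane rotators with random frequencies of law $\mu$. Lu\c con proved that the law of the fluctuation process, given the frequencies, converges in distribution to a random Gaussian law. His theorem needs smooth coefficients and moments of $\mu$, and gives no rate. We prove it for every $\mu$ and every bounded measurable interaction, with the optimal rate $N^{-1/2}$ in Wasserstein distance on path space. The picture changes for the order parameter of the Kuramoto model, whose test function does not decay in the frequency. We show that its quenched functional central limit theorem holds if and only if $\mu$ satisfies the Dudley--Fernique condition. For regular tails of order $r^{-a}$ and initial data with non-zero order parameter, the rate is exactly $N^{-a/(2+2a)+o(1)}$. For Lorentzian frequencies this is $N^{-1/4+o(1)}$.
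\end{abstract}

\maketitle

\section{Introduction}
This paper is about the system of diffusions on $\Sun=\R/2\pi\mathbf Z$
\begin{equation}\label{eq:sys}
\dd x^i_t=\frac1N\sum_{j=1}^Nb(x^i_t,x^j_t,\om_j)\dd t+c(x^i_t,\om_i)\dd t+\dd B^i_t,\qquad t\le T,\quad 1\le i\le N,
\end{equation}
in which the $\om_i$ form a frozen random environment, the \emph{disorder}. The noisy Kuramoto model, or \emph{sine-model}, is the case $b=K\sin(y-x)$, $c=\om$. When the $\om_i$ are i.i.d.\ with law $\mu$, the empirical measure $\nu^N_t$ of the pairs $(x^i_t,\om_i)$ converges to the solution $P_t$ of a McKean--Vlasov equation. We study $\eta^N=\sqrt N(\nu^N-P)$.

Without disorder, Gaussian limits for $\eta^N$ are classical \cite{Sz,ST,FM}. Dai Pra and den Hollander \cite{DH} treated the law averaged over the disorder. Lu\c con \cite{L} considered the \emph{quenched} law $\mH_N(\om)$ of $\eta^N$ given the disorder. He showed that this random probability measure on $\mathcal C([0,T],\mathcal S')$ converges in distribution to the law of an Ornstein--Uhlenbeck process with a random initial mean. He assumes that $b$ and $c$ are smooth and that $\mu$ has polynomial moments, more than six in the sine-model. This excludes the Lorentzian law, a standard choice for that model.

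Later work covers spatial and graph interactions \cite{LS,CLP,SY} and long times \cite{LP}. Rates are known for systems without disorder. Bernou and Duerinckx \cite{BD}, and Bourguin and Spiliopoulos \cite{BS}, obtain $N^{-1/2}$ for one test function at one time, uniformly in that time. Cecchin and Nikolaev \cite{CN} bound the error for smooth functionals of $\eta^N_t$ by $N^{-1/2}$ plus the error at time $0$. Hao, Zhang and Zhao \cite{HZZ} treat finite-dimensional projections for singular kinetic systems; see also \cite{Kin} for kinetic Coulomb and Riesz systems. We know of no rate for the quenched law.

\medskip
We determine what the disorder costs in Lu\c con's theorem. The answer depends on the test functions.

For test functions that decay in $\om$, and so in the topology of \cite{L}, it costs nothing. Theorem \ref{th:main} gives the optimal rate $N^{-1/2}$ for the whole process, with a constant independent of $\mu$ and no regularity of $b$. It also applies to each deterministic environment, and it yields an almost sure central limit theorem after an explicit recentring.

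For the order parameter $\cro{\nu^N_t}{e^{\ii x}}$ of the sine-model, the tails of $\mu$ decide both the validity and the speed of the theorem. Theorem \ref{th:order} gives a necessary and sufficient condition on $\mu$, which is weaker than a logarithmic moment of any order greater than one. It also gives the exact exponent for power-law tails. In particular no polynomial moment guarantees the rate $N^{-1/2}$. The reason is that the quenched mean behaves like an empirical characteristic function of the frequencies. The condition on $\mu$ is the one found for that process by Cs\"org\H o \cite{Cs} and Marcus \cite{M}.

\medskip
The proofs use couplings in place of compactness. For sums of independent vectors we adapt the Gaussian interpolation and Hermite expansion of Ledoux, Nourdin and Peccati \cite{LNP} and Bonis \cite{Bo}; see \cite{Ru,FSWW} for recent related bounds. Martingales are coupled by matching their brackets, as in \cite{EMZ}. The comparison with independent particles by Girsanov's theorem goes back to \cite{Sz,ST}; see also \cite{La,J}. The pathwise linearization in Section \ref{sec:order} follows an idea of Tanaka \cite{Ta}.

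Section \ref{sec:res} states the results and Section \ref{sec:coup} collects the couplings. Theorems \ref{th:main} and \ref{th:order} are proved in Sections \ref{sec:fluct} and \ref{sec:order}. One technical proof is deferred to the appendix.

\section{Notations and main results}\label{sec:res}
\subsection{Notations}
\begin{itemize}
\item $z=(x,\om)$ is a point of $\Sun\times\R$, and a prime on a function of $z$ means $\partial_x$.
\item $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\|\cdot\|_\infty$ is the supremum norm.
\item $\W_p$ is the Wasserstein distance between laws on a separable Banach space.
\item $\WW_p(\mH,\mH')$ is the infimum of $\|\W_p(\mH,\mH')\|_p$ over all couplings of two \emph{random} laws $\mH,\mH'$. If $\WW_p(\mH_N,\mH)\to0$, then $\mH_N\to\mH$ in distribution.
\end{itemize}
The constants $C$ and $c$ may change from line to line.

\subsection{The model}
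We assume only that $b$ and $c$ are Borel and that
\begin{equation}\label{eq:H}\tag{$H$}
|b|\le K,\qquad |c(x,\om)-c(y,\om)|\le K\quad\text{for all }x,y,\om .
\end{equation}
This holds in \cite{L}, where $c$ is Lipschitz in $x$ uniformly in $\om$. By Girsanov's theorem, \eqref{eq:sys} has a weak solution, unique in law. The $x^i_0$ are i.i.d.\ with an arbitrary law $\lambda$, independent of the disorder. The $\om_i$ are independent with arbitrary laws $\mu_i$, and $\mu=\frac1N\sum_i\mu_i$. The two main cases are i.i.d.\ disorder and a fixed environment, $\mu_i=\delta_{\om_i}$.

Put $z^i_t=(x^i_t,\om_i)$, $v(\om)=c(0,\om)$ and
\[\beta(z,\tilde z)=b(x,\tilde x,\tilde\om)+c(x,\om)-v(\om),\qquad \beta[z,m]=\int\beta(z,\tilde z)\,m(\mathrm d\tilde z).\]
Then $|\beta|\le2K$, and the drift of $x^i$ is $v(\om_i)+\beta[z^i_t,\nu^N_t]$. The non-linear process solves
\begin{equation}\label{eq:nl}
\dd\bar x_t=\big(v(\om)+\beta[\bar z_t,P_t]\big)\dd t+\dd B_t,\qquad P_t=\Law(\bar z_t),\quad \bar z_t=(\bar x_t,\om),\quad P_0=\lambda\otimes\mu .
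\end{equation}
It exists and is unique in law, because Girsanov's theorem and Pinsker's inequality make the Picard iteration converge in total variation (cf.\ \cite{La}).

\subsection{Main results}
\subsubsection{Quenched fluctuations of the empirical measure}
For $\vphi$ Borel and $\mathcal C^2$ in $x$, let
\[\|\vphi\|_*=\|\vphi\|_\infty+\|\vphi'\|_\infty+\|\vphi''\|_\infty+\|v\vphi'\|_\infty .\]
Fix any sequence $(\vphi_k)_{k\ge1}$ with $\|\vphi_k\|_*\le1$. We regard $\eta^N$ as the element $(\cro{\eta^N_\cdot}{\vphi_k})_k$ of
\[\B=\{h\in\mathcal C([0,T])^{\mathbf N}:\ k^{-1}\|h_k\|_\infty\to0\},\qquad\|h\|_\B=\sup_kk^{-1}\|h_k\|_\infty ,\]
and write $\mH_N(\om)$ for its law given the disorder. The linearized generator is
\[\mL_s\vphi=\tfrac12\vphi''+v\vphi'+\mA_s\vphi,\qquad\mA_s\vphi(z)=\vphi'(z)\beta[z,P_s]+\int\vphi'(\tilde z)\beta(\tilde z,z)P_s(\mathrm d\tilde z).\]
Let $u^{k,t}$ be the mild solution of $\partial_su+\mL_su=0$ with $u_t=\vphi_k$, constructed in \S\ref{sub:lin}. Write $\lambda f(\om)=\int f(x,\om)\lambda(\mathrm dx)$. Let $X_1,X_2,W$ be independent centred Gaussian linear fields with
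\[\E X_1(f)^2=\int\Var_\lambda f(\cdot,\om)\dd\mu,\quad\E X_2(f)^2=\frac1N\sum_i\Var_{\mu_i}(\lambda f),\quad\E W(g)^2=\int_0^T\cro{P_s}{g_s^2}\dd s.\]
Define three elements of $\B$ by
\begin{gather*}
\zeta_k(t)=X_1(u^{k,t}_0)+W\big(\one_{s<t}(u^{k,t}_s)'\big),\qquad m_k(t)=X_2(u_0^{k,t}),\\
m^N_k(t)=\frac1{\sqrt N}\sum_i\big(\lambda u_0^{k,t}(\om_i)-\cro{\mu_i}{\lambda u^{k,t}_0}\big).
\end{gather*}
Then $m+\zeta$ is the mild solution of $\dd\eta=\mL^*_t\eta\dd t+\dd W$, $\eta_0=X_1+X_2$. For $h\in\B$ let $\mH(h)=\Law(h+\zeta)$.

\begin{theo}\label{th:main}
Assume \eqref{eq:H} and let $1\le p<\infty$. There is $C=C(K,T,p)$ such that, for all $N$, $\lambda$ and $(\mu_i)$,
\begin{equation}\label{eq:main}
\big\|\W_p\big(\mH_N(\om),\mH(m^N)\big)\big\|_p+\W_p(\Law m^N,\Law m)\le\frac C{\sqrt N}.
\end{equation}
Consequently $\WW_p(\mH_N(\om),\mH(m))\le CN^{-1/2}$. If the disorder is i.i.d.\ and $\lambda\otimes\mu$ is not a point mass, then $\liminf_N\sqrt N\,\WW_1(\mH_N(\om),\mH(m))>0$ for a suitable choice of $\vphi_1$.
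\end{theo}

\begin{rem}[The topology of \cite{L}]
Suppose that $v$ grows at most polynomially, as it does in \cite{L}. The Fourier--Hermite basis $(e_k)$, ordered by degree, satisfies $\|e_k\|_*\le Ck^\kappa$ for some $\kappa$. With $\vphi_k=e_k/(Ck^\kappa)$ and $r>\kappa+3/2$, the norm of $\B$ dominates a multiple of $\sup_t(\sum_kk^{-2r}\cro{\eta_t}{e_k}^2)^{1/2}$. So the rate holds for continuous paths in a Hilbert space continuously embedded in $\mathcal S'$. This gives the main theorem of \cite{L} for every $\mu$.
\end{rem}

\begin{rem}[Fixed and typical environments]
For $\mu_i=\delta_{\om_i}$ we have $m^N=m=0$. Hence $\W_p(\mH_N(\om),\Law\zeta)\le CN^{-1/2}$ for \emph{every} $\om\in\R^N$, when $P$ and $\zeta$ are built from the empirical law of the $\om_i$.

For i.i.d.\ disorder, \eqref{eq:main} with large $p$ and the Borel--Cantelli lemma give, almost surely,
\[\W_p(\mH_N(\om),\mH(m^N))=O(N^{-1/2+\eps})\quad\text{for all }p\text{ and }\eps>0.\]
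Thus $\eta^N-m^N$ converges in law to $\zeta$ for almost every disorder. The recentring is needed unless $m=0$, since $m^N$ is then unbounded by the law of the iterated logarithm.
\end{rem}

\subsubsection{Fluctuations of the order parameter in the Kuramoto model}
Take the sine-model with i.i.d.\ disorder. Let $O_t=\cro{P_t}{e^{\ii x}}$ and $Z^N_t=\cro{\eta^N_t}{e^{\ii x}}$, and let $\mH^O_N(\om)$ be the quenched law of $Z^N$ on $\mathcal C([0,T],\mathbf C)$. If $\mu$ has bounded support, Theorem \ref{th:main} applies, after cutting off the test function outside the support. In general $\|e^{\ii x}\|_*=\infty$.

For $\sigma:[-T,T]\to[0,2]$ with nondecreasing rearrangement $\sigma^*$ on $[0,2T]$, put
\[\mD(\sigma)=\int_0^{2T}\frac{\sigma^*(u)\dd u}{u\sqrt{\log(2eT/u)}},\qquad\text{and let}\quad\sigma_\mu(u)^2=\int|e^{\ii\om u}-1|^2\mu(\mathrm d\om).\]
By the Dudley--Fernique theorem \cite[Ch.~11 and 13]{LT}, the stationary Gaussian process $X$ with $\E(X_t-X_s)^2=\sigma_\mu(t-s)^2$ has a continuous version if $\mD(\sigma_\mu)<\infty$, and is unbounded on $[0,T]$ otherwise.

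\begin{theo}\label{th:order}
Let $1\le p<\infty$.
\begin{enumerate}
\item The random law $\mH_N^O(\om)$ converges in distribution if and only if $\mD(\sigma_\mu)<\infty$. In that case the limit is $\mH^O=\Law(m^O+\zeta^O\mid m^O)$, for two independent continuous centred Gaussian processes $m^O,\zeta^O$, and $d_N:=\WW_p(\mH^O_N(\om),\mH^O)\to0$.
\item If $\mu(|\om|>r)=O(r^{-a})$ for some $a>0$, then $d_N\le N^{-\frac a{2+2a}+o(1)}$.
\item If moreover $\liminf_{n\to\infty}n^{1+a}\mu([n,n+1))>0$ and $O_0\ne0$, then
\[d_N=N^{-\frac a{2+2a}+o(1)}.\]
\end{enumerate}
\end{theo}

\begin{rem}
If $\int\log^{1+\eps}(2+|\om|)\dd\mu<\infty$ for some $\eps>0$, then $\sigma_\mu(u)^2\le C\log^{-1-\eps}(1/|u|)$ near $0$, and the condition in (1) holds. The exponent is $1/4$ for the Lorentzian law and $1/2$ for the Gaussian law. We do not identify the factor $N^{o(1)}$. Both theorems concern a fixed horizon $T$.
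\end{rem}

\section{Gaussian couplings}\label{sec:coup}
In this section $p\ge2$, and constants depend on $p$ only. We use the Marcinkiewicz--Zygmund and Rosenthal inequalities. For independent Euclidean vectors $y_i$ and independent $q_i\in[0,\kappa]$, they give
\begin{equation}\label{eq:MZ}
\Big\|\sum(y_i-\E y_i)\Big\|_p^2\le C\Big\|\sum|y_i|^2\Big\|_{p/2},\qquad\Big\|\sum q_i\Big\|_{p/2}\le C\Big(\kappa+\sum\E q_i\Big).
\end{equation}

\begin{prop}\label{prop:sum}
Let $Y_1,\dots,Y_N$ be independent centred vectors in $\R^d$ with $|Y_i|\le1/2$. Their sum $S$ can be coupled with a centred Gaussian vector $G$ of the same covariance so that
\[\|\cro\theta{S-G}\|_p\le C\Lambda|\theta|\qquad\text{for all }\theta\in\R^d.\]
Here $\Lambda=\log(N+1)$ in general, and $\Lambda=1$ if the coordinates satisfy $|Y_{i,n}|\le n^{-4/5}$.
\end{prop}
The proof is in Appendix \ref{app}. We also need to compare a random covariance with its mean.

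\begin{lem}\label{lem:cov}
There are continuous matrix functions $\Xi_0,\Xi_1$ of two nonnegative $d\times d$ matrices $\hat Q,Q$ such that $\Xi_0=(I+\hat Q)^{1/2}$, $\Xi_1\Xi_1^{\top}=I+Q$, and the following holds. If $\hat Q=\sum_iC_i$ with independent $C_i\ge0$, $\Tr C_i\le1$, and $Q=\E\hat Q$, then $\|(\Xi_1-\Xi_0)^\top\theta\|_p\le C|\theta|$ for all $\theta$.
\end{lem}
\begin{proof}
For $t\in[0,1]$ let $\Sigma=I+tQ$, $\hat\Sigma=\Sigma+(1-t)\hat Q$ and $H=\int_0^\infty e^{-s\Sigma}(Q-\hat Q)e^{-s\Sigma}\dd s$. Then $H\Sigma+\Sigma H=Q-\hat Q=\partial_t\hat\Sigma$. Solve $\partial_t\Xi_t=H\Sigma\hat\Sigma^{-1}\Xi_t$ from $\Xi_0$. The matrices $\Xi_t\Xi_t^\top$ and $\hat\Sigma$ solve the same linear equation, so they are equal. Since $\hat\Sigma\ge\Sigma$,
\[|\partial_t\Xi_t^\top\theta|^2=\theta^\top H\Sigma\hat\Sigma^{-1}\Sigma H\theta\le|\Sigma^{1/2}H\theta|^2 .\]
Now $\Sigma^{1/2}H\theta=-\sum(y_i-\E y_i)$ with $y_i=\int_0^\infty\Sigma^{1/2}e^{-s\Sigma}C_ie^{-s\Sigma}\theta\dd s$. We have $\int_0^\infty\|\Sigma^{1/2}e^{-s\Sigma}C_i^{1/2}\|_{HS}^2\dd s=\frac12\Tr C_i$, so Cauchy--Schwarz gives
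\[|y_i|^2\le q_i:=\int_0^\infty|C_i^{1/2}e^{-s\Sigma}\theta|^2\dd s\le|\theta|^2,\qquad\sum\E q_i=\tfrac12\theta^\top Q\Sigma^{-1}\theta\le|\theta|^2/t.\]
By \eqref{eq:MZ}, $\|\partial_t\Xi_t^\top\theta\|_p\le C|\theta|t^{-1/2}$. Integrate over $t$.
\end{proof}

\begin{prop}\label{prop:static}
Let $(\om_i,\vartheta_i)_{i\le N}$ be independent pairs, and $F_i=F(\om_i,\vartheta_i)\in\R^d$ with $|F|\le1$. Put
\[A_1=\sum_i(F_i-\E[F_i|\om_i]),\qquad A_2=\sum_i(\E[F_i|\om_i]-\E F_i),\]
and let $\gamma_1,\gamma_2$ be the centred Gaussian laws with the covariances of $A_1,A_2$. For any norm $(\sum_nw_n^p|y_n|^p)^{1/p}$ on $\R^d$,
\[\big\|\W_p(\Law(A_1|\om),\gamma_1)\big\|_p+\W_p(\Law A_2,\gamma_2)\le C\Lambda\Big(\sum_nw_n^p\Big)^{1/p}.\]
Here $\Lambda=\log(N+1)$ in general, and $\Lambda=1$ if the $n$-th coordinate of $F$ is bounded by $n^{-4/5}$ for all $n$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:sum} to $A_2/4$, and to $A_1/4$ given $\om$. It remains to compare $\mathcal N(0,\hat Q)$ with $\gamma_1=\mathcal N(0,Q)$, where $\hat Q=\sum_i\operatorname{Cov}(F_i|\om_i)$. Adding a standard Gaussian vector to each costs $C(\sum w_n^p)^{1/p}$. The resulting laws are those of $\Xi_0g$ and $\Xi_1g$ for a standard Gaussian vector $g$, and Lemma \ref{lem:cov} applies.
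\end{proof}

\section{Proof of the fluctuations result}\label{sec:fluct}
We prove Theorem \ref{th:main}. We may assume $p\ge9$. Constants depend only on $K,T,p$.

\subsection{Comparison with the non-linear process}
Let $\bP$ be the joint law of the disorder and the particles. Let $\bar\bP$ be the law under which the drift of $x^i$ is $v(\om_i)+\beta[z^i_t,P_t]$. Under $\bar\bP$ the $z^i$ are independent, and their laws $P^i_t$ at time $t$ have average $P_t$.

\begin{lem}\label{lem:girs}
There is $\bar p=\bar p(K,T,p)<\infty$ such that $\|X\|_{L^p(\bP)}\le2\|X\|_{L^{\bar p}(\bar\bP)}$ for every functional $X$ of $(z^i)_{i\le N}$.
\end{lem}
\begin{proof}
Let $\Delta_i=\beta[z^i_t,\nu^N_t-P_t]$ and $V_t=\sum_i\Delta_i^2$. Under $\bar\bP$ and given $z^i_t$, the variable $N\Delta_i$ is a sum of $N-1$ independent centred terms and one further term, all bounded by $4K$. By Hoeffding's and Jensen's inequalities, $\bar\E e^{\kappa V_t}\le\frac1N\sum_i\bar\E e^{\kappa N\Delta_i^2}\le2$ for some $\kappa=\kappa(K)>0$.

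Let $\ell_t$ be the Girsanov density of $\bP$ with respect to $\bar\bP$ up to time $t$. It has all moments, because $V_t\le CN$. We let the exponent vary with time, as in Gross's proof of hypercontractivity. Let $\dot q=-q^2(q-1)/2\kappa$ with $q(0)=2$, so that $q>1$ at all times. Put $f=\ell_t^{q(t)}$ and $A=\bar\E f$. It\^o's formula and the entropy inequality give
\[\dot A=\frac{\dot q}q\bar\E[f\log f]+\frac{q(q-1)}2\bar\E[fV_t],\qquad\kappa\bar\E[fV_t]\le\bar\E[f\log f]+A\log\frac2A .\]
Hence $\dot A\le\frac{q(q-1)}{2\kappa}A\log\frac2A$. As $A(0)=1$, we get $A\le2$. Conclude by H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:U}
For bounded Borel $h(z,\tilde z)$ and $t\le T$, $\|\cro{\eta^N_t\otimes\eta^N_t}h\|_p\le C\|h\|_\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:girs} we may work under $\bar\bP$. The quantity equals $\frac1N\sum_{i,j}h_{ij}$, where $h_{ij}=\cro{(\delta_{z^i_t}-P^i_t)\otimes(\delta_{z^j_t}-P^j_t)}h$ is bounded by $4\|h\|_\infty$. The diagonal contributes at most $4\|h\|_\infty$. The sums $\sum_{i<j}(h_{ij}+h_{ji})$ are martingale differences in $j$. Conditioning on $z^j_t$ bounds their norms by $C\sqrt N\|h\|_\infty$. Apply Burkholder's inequality.
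\end{proof}

\subsection{Linearization}\label{sub:lin}
Let $\mathsf S_tf(x,\om)=\E f(x+v(\om)t+B_t,\om)$. Then $\|(\mathsf S_tf)'\|_\infty\le t^{-1/2}\|f\|_\infty$, and $\|\mA_sg\|_\infty\le4K\|g'\|_\infty$. So for bounded Borel $f$, Picard iteration solves
\[U_{s,r}f=\mathsf S_{r-s}f+\int_s^r\mathsf S_{\tau-s}\mA_\tau U_{\tau,r}f\dd\tau,\qquad s<r\le T,\]
with
\begin{equation}\label{eq:U}
\|U_{s,r}f\|_\infty+\sqrt{r-s}\,\|(U_{s,r}f)'\|_\infty\le C\|f\|_\infty .
\end{equation}
Since $\|\mL_r\vphi_k\|_\infty\le C$, the function
\begin{equation}\label{eq:u}
u_s=u^{k,t}_s:=\vphi_k+\int_s^tU_{s,r}\mL_r\vphi_k\dd r
\end{equation}
and its derivative $u_s'$ are bounded by $C$. By Fubini's theorem, $u_s=\mathsf S_{t-s}\vphi_k+\int_s^t\mathsf S_{\tau-s}\mA_\tau u_\tau\dd\tau$. Thus $u$ is the mild solution used in Section \ref{sec:res}.

\begin{lem}\label{lem:lin}
Let $M_t(g)=N^{-1/2}\sum_i\int_0^tg_s(z^i_s)\dd B^i_s$. Then
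\[\cro{\eta^N_t}{\vphi_k}=\cro{\eta^N_0}{u^{k,t}_0}+M_t\big((u^{k,t})'\big)+\rho_k(t),\qquad\text{with}\quad\big\|\,\|\rho\|_\B\big\|_p\le CN^{-1/2}.\]
\end{lem}
\begin{proof}
Let $x$ have drift $v(\om)+a_s$ with $a$ bounded, and put $g_s=\mA_su_s$. Then
\[\vphi_k(z_t)=u_0(z_0)+\int_0^t(a_su_s'-g_s)(z_s)\dd s+\int_0^tu_s'(z_s)\dd B_s .\]
Indeed, this is It\^o's formula if $g$ is mollified in $x$ in the mild equation. When the mollification is removed, $u$ and $u'$ converge boundedly and pointwise. Also $g$ converges for almost every $x$, and the law of $x_s$ given $\om$ has a density for $s>0$.

Apply this formula to each particle and to \eqref{eq:nl}, and subtract. The terms linear in $\eta^N_s$ cancel, by the definition of $\mA_s$. What remains is
\[\rho_k(t)=N^{-1/2}\int_0^t\cro{\eta^N_s\otimes\eta^N_s}{u_s'(z)\beta(z,\tilde z)}\dd s.\]
By \eqref{eq:u}, $\sqrt N\|\rho_k\|_\infty$ is at most
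\[\int_0^T|\cro{\eta^N_s\otimes\eta^N_s}{\vphi_k'\beta}|\dd s+\iint_{s<r\le T}|\cro{\eta^N_s\otimes\eta^N_s}{(U_{s,r}\mL_r\vphi_k)'\beta}|\dd s\dd r.\]
Its $L^p$ norm is bounded, by Lemma \ref{lem:U} and \eqref{eq:U}. Sum the $p$-th powers with weights $k^{-p}$.
\end{proof}

\subsection{Reduction to countably many coordinates}
For a dyadic interval $I\subset[0,T]$ of length $T2^{-j}$, put
\[f_{k,I}=\int_IU_{0,r}\mL_r\vphi_k\dd r,\qquad g_{k,I}(s,\cdot)=\int_I\one_{r>s}(U_{s,r}\mL_r\vphi_k)'\dd r .\]
We add a symbol $I=\circ$, with $j=0$, $f_{k,\circ}=\vphi_k$ and $g_{k,\circ}=\vphi_k'$. Let $a_\circ=1$, and $a_I(s)=C2^{-j}(2^{-j}+\operatorname{dist}(s,I))^{-1/2}$ for an interval. By \eqref{eq:U},
\begin{equation}\label{eq:fg}
|f_{k,I}|\le C2^{-j},\qquad|g_{k,I}(s,z)|\le a_I(s),\qquad\|a_I\|_{L^2(0,T)}\le C2^{-j}\sqrt{1+j}.
\end{equation}
There are $O(L\log L)$ labels $(k,I)$ with $k2^j\le L$. We can therefore number the labels by $n\ge1$ so that
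\begin{equation}\label{eq:n}
n^{4/5}\le C(k2^j)^{5/6}.
\end{equation}

An \emph{array} $e$ consists of continuous functions $e_{k,\circ}$ on $[0,T]$ and of numbers $e_{k,I}$. Its norm is given by $[e]^p=\sum_{k,I}k^{-p}2^{jp/20}|e_{k,I}|^p$, where $|e_{k,\circ}|$ is the supremum norm. Suppose that $e_{k,I}$ is additive in the interval $I$. For dyadic $t$, the interval $[0,t]$ is a union of dyadic intervals, at most one of each generation. Summing over these, put $(\Theta e)_k(t)=e_{k,\circ}(t)+\sum_Ie_{k,I}$. Since $|e_{k,I}|\le k2^{-j/20}[e]$, this extends by continuity, and $\|\Theta e\|_\B\le C[e]$. Moreover, for a random array and $p\ge9$,
\begin{equation}\label{eq:chain}
\|e_{k,I}\|_p\le\delta(k2^j)^{5/6}2^{-j}\sqrt{1+j}\ \text{ for all labels}\quad\Longrightarrow\quad\|[e]\|_p\le C\delta .
\end{equation}
Indeed, $\sum_kk^{-p/6}$ and $\sum_j2^{j(1-7p/60)}(1+j)^{p/2}$ converge.

Define
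\[e^1_{k,I}=\frac1{\sqrt N}\sum_i\big(f_{k,I}(z^i_0)-\lambda f_{k,I}(\om_i)\big),\qquad e^2_{k,I}=\frac1{\sqrt N}\sum_i\big(\lambda f_{k,I}(\om_i)-\cro{\mu_i}{\lambda f_{k,I}}\big).\]
Let $e^M_{k,I}=M_T(g_{k,I})$ for an interval, and $e^M_{k,\circ}=M_\cdot(\vphi_k')$. Let $\tilde e^1,\tilde e^2,\tilde e^M$ be the corresponding arrays formed with $X_1,X_2,W$. By \eqref{eq:u} and Lemma \ref{lem:lin},
\begin{equation}\label{eq:dec}
\eta^N=m^N+\Theta(e^1+e^M)+\rho,\quad m^N=\Theta e^2,\quad\zeta=\Theta(\tilde e^1+\tilde e^M),\quad m=\Theta\tilde e^2 .
\end{equation}
By \eqref{eq:fg} and Burkholder's inequality, all six arrays satisfy \eqref{eq:chain} with $\delta=C$. In particular the processes in \eqref{eq:dec} lie in $\B$, and each array is the $L^p$ limit of its restrictions to $n\le d$. It is thus enough to compare these restrictions, with bounds independent of $d$.

\subsection{Coupling of the martingale part}
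Let $\mathcal F_0$ be generated by the disorder and the initial positions.
\begin{lem}\label{lem:mart}
On an extension of the probability space there is a copy of $(\tilde e^M_n)_{n\le d}$, independent of $\mathcal F_0$, with $\|[(e^M_n-\tilde e^M_n)_{n\le d}]\|_p\le CN^{-1/2}$.
\end{lem}
\begin{proof}
Let $F_s(z)=(\kappa n^{-4/5}g_n(s,z)/a_n(s))_{n\le d}$, where the absolute constant $\kappa$ is chosen so that $|F|\le1$. Put
\[\mathcal M=\sum_i\int_0^\cdot F_s(z^i_s)\dd B^i_s,\qquad\hat Q_s=\sum_i(F_sF_s^\top)(z^i_s),\qquad Q_s=\bar\E\hat Q_s=N\cro{P_s}{F_sF_s^\top}.\]
Let $\Xi_0(s),\Xi_1(s)$ be given by Lemma \ref{lem:cov}, and let $B'$ be an independent Brownian motion in $\R^d$. By L\'evy's theorem, $\hat B=\int\Xi_0^{-1}\dd(\mathcal M+B')$ is a Brownian motion. The martingale $\mathcal G=\int\Xi_1\dd\hat B$ has the deterministic bracket $\int(I+Q_s)\dd s$. It is therefore Gaussian and independent of $\mathcal F_0$.

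By sampling from the conditional law given $\mathcal G$, write $\mathcal G=\tilde{\mathcal M}+B''$. Here $\tilde{\mathcal M}$ is a Gaussian martingale with bracket $\int Q_s\dd s$, $B''$ is a Brownian motion independent of it, and the pair is independent of $\mathcal F_0$. Then
\[\mathcal M-\tilde{\mathcal M}=\int(\Xi_0-\Xi_1)\dd\hat B+B''-B'.\]
Lemmas \ref{lem:cov} and \ref{lem:girs} bound each row of $\Xi_0(s)-\Xi_1(s)$ by $C$ in $L^p(\bP)$. The Burkholder--Davis--Gundy inequality now gives
\[\Big\|\sup_t\Big|\int_0^ta_n\dd(\mathcal M^n-\tilde{\mathcal M}^n)\Big|\Big\|_p\le C\|a_n\|_{L^2(0,T)}.\]
We have $M_t(g_n)=\kappa^{-1}n^{4/5}N^{-1/2}\int_0^ta_n\dd\mathcal M^n$, and the same formula with $\tilde{\mathcal M}$ defines a copy of $\tilde e^M$. Conclude by \eqref{eq:fg}, \eqref{eq:n} and \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Apply Proposition \ref{prop:static} with $\vartheta_i=x^i_0$ and $F=(\kappa n^{-4/5}2^jf_n)_{n\le d}$, for a small constant $\kappa$. Then $\Lambda=1$. The array norm corresponds to the weights $w_n=k^{-1}2^{j/20}\kappa^{-1}n^{4/5}2^{-j}N^{-1/2}$. By \eqref{eq:n}, $\sum w_n^p\le CN^{-p/2}$. Letting $d\to\infty$,
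\[\|\W_p(\Law(e^1|\om),\Law\tilde e^1)\|_p+\W_p(\Law e^2,\Law\tilde e^2)\le CN^{-1/2}.\]
By Lemma \ref{lem:mart}, we may replace $e^M$ by a copy of $\tilde e^M$ independent of $(\om,e^1)$ at the same cost. Convolution does not increase $\W_p$, so \eqref{eq:main} follows from \eqref{eq:dec}. The bound on $\WW_p$ follows because $\W_p(\mH(h),\mH(h'))\le\|h-h'\|_\B$.

For the lower bound, $\WW_1$ dominates the distance $\W_1$ between the averaged laws of $S_N=\cro{\eta^N_0}{\vphi_1}$ and of its Gaussian limit $G$. Suppose first that $P_0$ is uniform on two points, and let $\vphi_1$ separate them. Then $S_N$ lives on a lattice of span $cN^{-1/2}$, and the distance from $G$ to this lattice has mean of order $N^{-1/2}$.

Otherwise some Borel set has $P_0$-measure outside $\{0,\frac12,1\}$. Approximating its indicator in $L^3(P_0)$, we find $\vphi_1$ with $\|\vphi_1\|_*\le1$, variance $s^2$ and third cumulant $\kappa_3\ne0$. Expanding the characteristic function gives $\E\sin S_N=-\kappa_3e^{-s^2/2}/(6\sqrt N)+O(1/N)$, whereas $\E\sin G=0$. \qed

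\section{Proofs for the fluctuations of the order parameter}\label{sec:order}
We prove Theorem \ref{th:order}. Constants may now also depend on $\lambda$, $\mu$ and a parameter $\eps\in(0,1/8)$. Let $\bar x^i$ solve \eqref{eq:nl} with the same $x^i_0,\om_i,B^i$ as $x^i$, all lifted to $\R$. The process $y_t=\bar x_t-\om t$ is a Brownian motion with drift bounded by $K$. Put
\[F_\om(t)=\E[e^{\ii\bar x_t}|\om],\qquad\bar Z^N=\frac1{\sqrt N}\sum_i(e^{\ii\bar x^i}-O),\qquad\bar m^N=\frac1{\sqrt N}\sum_i(F_{\om_i}-O).\]
We treat $\mathbf C$ as $\R^2$. Let $\bar m$ and $\bar\zeta$ be independent centred Gaussian processes with the covariances of $F_\om$ and $e^{\ii\bar x}-F_\om$.

\subsection{A maximal inequality}
The following lemma adapts the argument of \cite{M} to oscillations with random amplitudes.
\begin{lem}\label{lem:max}
Assume $\mD(\sigma_\mu)<\infty$. Let $\om\sim\mu$, and let $A$ be an event of probability at most $\delta^2\le1$. Let $Y$ be a process with $|Y|\le1$ whose $\frac13$-H\"older seminorm $[Y]$ satisfies $\|[Y]\|_2\le C$. If $X^i$ are independent copies of $X_t=\one_Ae^{\ii\om t}Y_t$, then
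\[\Big\|\sup_t\Big|\frac1{\sqrt N}\sum_i(X^i_t-\E X_t)\Big|\Big\|_p\le C\big(\Psi(\delta)+N^{-1/2}\big),\qquad\Psi(\delta):=\mD(\sigma_\mu\wedge2\delta)+\delta^{1-\eps}.\]
The centred Gaussian process with the covariance of $X$ is continuous, and its supremum norm is at most $C\Psi(\delta)$ in $L^p$.
\end{lem}
\begin{proof}
For a pseudometric $\sigma(t-s)$, comparing volumes shows that the $r$-covering number of $[0,T]$ is at most $3T/|\{\sigma\le r/2\}|$. Also
\[\mD(\sigma)=2\int_0^\infty\Big(\sqrt{\log(2eT/|\{\sigma\le r\}|)}-1\Big)\dd r.\]
So the entropy integral of $\sigma$ is at most $C(\mD(\sigma)+\sup\sigma)$. The functional $\mD$ is monotone. It is also concave, since $\int_0^u\sigma^*=\inf_{|J|=u}\int_J\sigma$ and the weight in $\mD$ is decreasing.

Symmetrize and condition on the sample. Let $\delta_N^2$, $h_N^2$ and $\sigma_N(u)^2$ be the empirical means of $\one_A$, $[Y]^2$ and $\one_A|e^{\ii\om u}-1|^2$. The Rademacher process is subgaussian for a pseudometric bounded by $\sigma_N(t-s)+h_N|t-s|^{1/3}$ and by $2\delta_N$. Dudley's inequality bounds its expected supremum by $C(\mD(\sigma_N)+\delta_N+h_N^\eps\delta_N^{1-\eps})$. Since $\E\sigma_N\le\sigma_\mu\wedge2\delta$, concavity bounds the mean of this by $C\Psi(\delta)$.

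To pass to $L^p$, use the Hoffmann-J\o rgensen inequality $\|S\|_p\le C(\E\|S\|+\kappa)$ for sums of independent centred Banach-valued terms bounded by $\kappa$ \cite[Ch.~6]{LT}. The Gaussian claim follows from the same entropy estimate with the empirical means replaced by expectations.
\end{proof}
By dominated convergence, $\Psi(\delta)\to0$ as $\delta\to0$. If $\mu$ has a polynomial tail, then $\sigma_\mu(u)\le C|u|^c$. In that case $\mD(\sigma_\mu)<\infty$ and $\Psi(\delta)\le C\delta^{1-\eps}$.

\subsection{A Volterra equation}
\begin{lem}\label{lem:volt}
There is a real-linear Volterra operator $\mK h(t)=\int_0^tk(t,s)h(s)\dd s$, with continuous kernel, such that
\[(I-\mK)Z^N=\bar Z^N+\rho^N,\qquad\sup_t\|\rho^N_t\|_p\le CN^{-1/2}.\]
If $\mD(\sigma_\mu)<\infty$, then also $\|\sup_t|\rho^N_t|\|_p\le CN^{-1/2}$.
\end{lem}
\begin{proof}
The frequency cancels in $\Delta^i=x^i-\bar x^i$:
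\[\dot\Delta^i=K\operatorname{Im}\big((O+N^{-1/2}Z^N)e^{-\ii x^i}-Oe^{-\ii\bar x^i}\big).\]
Let $\Gamma_t=\int_0^t|Z^N_s|\dd s$. Gronwall's lemma gives $|\Delta^i_t|\le CN^{-1/2}\Gamma_t$. Hence $|Z^N_t|\le|\bar Z^N_t|+C\Gamma_t$, and $\sup_t\|Z^N_t\|_{2p}\le C$. Put $J_i(s,t)=\exp(-K\int_s^t\operatorname{Re}(O_re^{-\ii\bar x^i_r})\dd r)$. Taylor's formula gives
\[\sqrt N\Delta^i_t=K\int_0^tJ_i(s,t)\operatorname{Im}(Z^N_se^{-\ii\bar x^i_s})\dd s+O(N^{-1/2}\Gamma_T^2).\]
Expanding $e^{\ii x^i}$ around $\bar x^i$, we obtain $Z^N_t=\bar Z^N_t+\int_0^tk_N(t,s)Z^N_s\dd s+O(N^{-1/2}\Gamma_T^2)$, where
\[k_N(t,s)w=\frac KN\sum_i\ii e^{\ii\bar x^i_t}J_i(s,t)\operatorname{Im}(we^{-\ii\bar x^i_s}).\]
This is an average of bounded i.i.d.\ terms. Its mean $k$ is continuous, and $\|k_N(t,s)-k(t,s)\|_{2p}\le CN^{-1/2}$. If $\mD(\sigma_\mu)<\infty$, Lemma \ref{lem:max} with $\delta=1$ gives the same bound for the supremum over $t\ge s$, uniformly in $s$. H\"older's inequality finishes the proof.
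\end{proof}
The operator $I-\mK$ has a bounded inverse on $\mathcal C([0,T],\mathbf C)$. When $\mD(\sigma_\mu)<\infty$, the processes $\bar m,\bar\zeta$ are continuous, since their increments are dominated in $L^2$ by those of $e^{\ii\bar x}$. We then set $m^O=(I-\mK)^{-1}\bar m$ and $\zeta^O=(I-\mK)^{-1}\bar\zeta$.

\subsection{Sufficiency and the upper bound}
Assume $\mD(\sigma_\mu)<\infty$. We may take $p\ge8/\eps$. By Lemma \ref{lem:volt}, $d_N\le C(\bar d_N+N^{-1/2})$, where
\[\bar d_N=\|\W_p(\Law(\bar Z^N-\bar m^N|\om),\Law\bar\zeta)\|_p+\W_p(\Law\bar m^N,\Law\bar m).\]
Fix $1\le R\le N$. Let $A$ be the event that $|\om|\le R$ and that the $(\frac12-\eps)$-H\"older seminorm of $B$ is at most $N^\eps$. Then $\delta^2:=\bP(A^c)\le\mu(|\om|>R)+C/N$.

The four processes in $\bar d_N$ are built linearly from $e^{\ii\bar x}$. Split them according to $e^{\ii\bar x}=\one_Ae^{\ii\bar x}+\one_{A^c}e^{\ii\bar x}$. By Lemma \ref{lem:max} and the conditional Jensen inequality, the four parts coming from $A^c$ have norms at most $C(\Psi(\delta)+N^{-1/2})$.

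Now let $X=\one_Ae^{\ii\bar x}$, and choose $j_0$ with $N^8\le2^{j_0}<2N^8$. We have $|X_t-X_s|\le CN|t-s|^{3/8}$. So replacing the four remaining processes by their linear interpolations on the dyadic grid of generation $j_0$ costs at most $C/N$. For the sums this bound is deterministic. For the Gaussian processes it follows from Kolmogorov's criterion with exponent $1/4$.

Let $F$ be the vector formed by $X_0$ and the increments of $X$ over all dyadic intervals of generations $j\le j_0$. An increment of generation $j$ is at most $C\min(1,R2^{-j})+CN^\eps2^{-j(1/2-\eps)}$. Therefore
\[|F|^2\le C\sum_{j\le j_0}\big(\min(2^j,R^22^{-j})+N^{2\eps}2^{2\eps j}\big)\le CRN^{18\eps}.\]
The vector $F$ has $O(N^8)$ coordinates, and the supremum norm of an interpolated path is at most $C(j_0+2)$ times its largest coordinate. Proposition \ref{prop:static} with $\vartheta_i=(x^i_0,B^i)$ and $w_n=1$ bounds the corresponding part of $\bar d_N$ by $C\sqrt{R/N}\,N^{9\eps+8/p}\log^2(N+1)$. Altogether,
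\[d_N\le C\big(N^{11\eps}\sqrt{R/N}+\Psi(\delta)\big).\]
Taking $R=\sqrt N$ and $\eps$ small gives $d_N\to0$. Under the hypothesis of (2), take $R=N^{1/(1+a)}$. Then $\delta\le C\sqrt{R/N}=CN^{-a/(2+2a)}$, and (2) follows since $\eps$ is arbitrary.

\subsection{Necessity}
Suppose that $\mH^O_N(\om)$ converges in distribution. Then the averaged law of $(I-\mK)Z^N$ converges on $\mathcal C([0,T],\mathbf C)$. By Lemma \ref{lem:volt} and the finite-dimensional central limit theorem, the limit is a continuous version of $\bar m+\bar\zeta$. With an independent standard normal variable $g$, the continuous Gaussian process $V=\bar m+\bar\zeta+gO$ satisfies
\[\E|V_t-V_s|^2=\E|e^{\ii\bar x_t}-e^{\ii\bar x_s}|^2\ge\tfrac12\sigma_\mu(t-s)^2-\E|y_t-y_s|^2\ge\tfrac12\sigma_\mu(t-s)^2-C|t-s|.\]
Take an independent copy $V'$ and an independent Brownian motion $B$. The bounded Gaussian process $\sqrt2(\operatorname{Re}V+\operatorname{Im}V')+CB$ has increments of variance at least $\sigma_\mu(t-s)^2$. By the Sudakov--Fernique inequality, the stationary process associated with $\sigma_\mu$ is bounded on $[0,T]$. Hence $\mD(\sigma_\mu)<\infty$, which completes the proof of (1).

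\subsection{The lower bound}
Assume the hypotheses of (3). The barycentre of a law is $1$-Lipschitz for $\W_1$. So Lemma \ref{lem:volt} gives
\begin{equation}\label{eq:low}
\W_1(\Law\bar m^N,\Law\bar m)\le C(d_N+N^{-1/2}),
\end{equation}
where we may use the norm of the real Hilbert space $L^2([0,T],\mathbf C)$ on the left. Put $R=N^{1/(1+a)}$ and $L=\lceil RN^{2\eps}\rceil$. We show that $\bar m^N$ lies near one of a few subspaces of low dimension, whereas $\bar m$ does not.

\emph{Step 1: the sample.} Differentiating \eqref{eq:nl} in $\om$, with $O$ fixed, shows that each derivative $\partial_\om^q\bar x_t$, $q\ge1$, is bounded by a constant. So all derivatives of $\om\mapsto F_\om$ are bounded. Cut $\R$ into cells of length $N^{-\eps}$. By Taylor's formula of order $\lceil2/\eps\rceil$, on each cell $F_\om$ is within $CN^{-2}$ of a subspace of dimension at most $C$.

With probability tending to one, all $|\om_i|$ are at most $N^{2/a}$, and at most $CR$ of them exceed $R$. The sample then occupies at most $CRN^\eps$ cells, out of $N^C$ possible ones. Hence there is a deterministic family $\mathcal V$ of at most $\exp(CRN^\eps\log N)$ subspaces, each of dimension at most $CRN^\eps$, such that
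\[\bP\Big(\operatorname{dist}\big(\bar m^N,\textstyle\bigcup\mathcal V\big)\le1/N\Big)\to1 .\]

\emph{Step 2: the covariance of $\bar m$ has at least $cL$ eigenvalues larger than $cL^{-1-a}$.} We have $F_\om(t)=e^{\ii\om t}\E[e^{\ii y_t}|\om]$. The second factor equals $O_0\ne0$ at $t=0$, and is $(K+\frac12)$-Lipschitz by It\^o's formula. This and an integration by parts give
\[\|F_\om\|\ge c,\qquad|\cro{F_\om}{F_{\om'}}|\le\frac C{1+|\om-\om'|}.\]
Let $\Pi$ project onto the Fourier modes of $[0,T]$ with frequency at most $4L$ in absolute value. The same integration by parts gives $\|F_\om-\Pi F_\om\|^2\le C/L$ for $\om\in[L,2L]$.

Let $\mu^{(n)}$ be $\mu$ conditioned on $[n,n+1)$, and let $\Upsilon=\sum_{L\le n<2L}\int F_\om\otimes F_\om\dd\mu^{(n)}$. For large $L$, the operator $\Pi\Upsilon\Pi$ has rank at most $CL$, trace at least $cL$, and squared Hilbert--Schmidt norm at most $CL$. Eigenvalues below a small constant carry at most half of the trace. By Cauchy--Schwarz there are at least $cL$ others, and the same is then true of $\Upsilon$. The covariance of $\bar m$ dominates $cL^{-1-a}\Upsilon-O\otimes O$, and the last term has rank one. This proves the claim.

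\emph{Step 3: conclusion.} Project onto the span of these $\ell\ge cL$ eigenvectors. For $V\in\mathcal V$, the variable $\operatorname{dist}(\bar m,V)^2$ dominates $cL^{-1-a}$ times a $\chi^2$ variable with $\ell-\dim V\ge\ell/2$ degrees of freedom. So $\bP(\operatorname{dist}(\bar m,V)\le cL^{-a/2})\le e^{-cL}$. Since $L\gg RN^\eps\log N$, a union bound gives $\operatorname{dist}(\bar m,\bigcup\mathcal V)>cL^{-a/2}$ with probability tending to one. With Step 1, for $\eps$ small and $N$ large,
\[\W_1(\Law\bar m^N,\Law\bar m)\ge cN^{-\frac a{2+2a}-a\eps}.\]
As $\frac a{2+2a}<\frac12$, assertion (3) follows from \eqref{eq:low}. \qed

\appendix
\section{Proof of Proposition \ref{prop:sum}}\label{app}
Let $Q$ be the covariance of $S$. Let $Y_i'$ be independent copies of the $Y_i$, and $D_i=Y'_i-Y_i$. The $D_i$ are symmetric, $|D_i|\le1$, and $\sum\E D_iD_i^\top=2Q$. For $t\in[0,1]$ put
\[\varrho=\sqrt{1-t},\qquad\Sigma=I+tQ,\qquad S_t=\varrho S+\xi,\]
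where $\xi\sim\mathcal N(0,\Sigma)$ is independent of the rest. In law, $S_0$ and $S_1$ are $S$ and $G$ plus a standard Gaussian vector. By the gluing lemma it suffices to couple $S_0$ and $S_1$.

\subsection*{A velocity field}
Define $H_n(w)$ by $\exp(\cro w{\Sigma^{-1}\xi}-\frac12|\Sigma^{-1/2}w|^2)=\sum_nH_n(w)/n!$. These variables lie in the $n$-th Gaussian chaos, on which $\|\cdot\|_p\le(p-1)^{n/2}\|\cdot\|_2$. They satisfy
\[\E H_n(w)H_n(w')=n!\cro w{\Sigma^{-1}w'}^n,\qquad\partial_w^n\E h(y+\xi)=\E[h(y+\xi)H_n(w)].\]
For $D\in\R^d$ let $D(s)=e^{-s\Sigma^{-1}}D$, and
\[T_n(D)=\frac{n+1}{n!}\int_0^\infty\Sigma^{-1}D(s)\,H_n(D(s))\dd s .\]
Let $h\in\mathcal C_c^\infty$ and $\tilde h(y)=\E h(y+\xi)$, an entire function. Differentiating $\nabla^{n+1}\tilde h(y)[D(s)^{\otimes(n+1)}]$ in $s$ and integrating over $(0,\infty)$, we get
\begin{equation}\label{eq:T}
\frac1{n!}\nabla^{n+1}\tilde h(y)[D^{\otimes(n+1)}]=\E\cro{T_n(D)}{\nabla h(y+\xi)}.
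\end{equation}
Exchanging $Y_i$ and $Y_i'$ shows that $2\E\cro{Y_i}{\nabla h(S_t)}=\E\cro{D_i}{\nabla h(S_t+\varrho D_i)-\nabla h(S_t)}$. Insert this in
\[\frac{\mathrm d}{\mathrm dt}\E h(S_t)=-\frac1{2\varrho}\E\cro S{\nabla h(S_t)}+\frac12\E\Tr(Q\nabla^2h(S_t)),\]
expand $\nabla\tilde h$ in a Taylor series, and use \eqref{eq:T}. This gives $\frac{\mathrm d}{\mathrm dt}\E h(S_t)=\E\cro{V_t}{\nabla h(S_t)}$ with
\[-4V_t=\sum_{n\ge1}\varrho^{n-1}\sum_i\big(T_n(D_i)-\E_DT_n(D_i)\big)+\sum_{n\ge3}\varrho^{n-1}\sum_i\E_DT_n(D_i)=:V_t'+V_t''.\]
Here $\E_D$ integrates over the $D_i$ only. The mean for $n=1$ cancels the trace term, and the mean for $n=2$ vanishes by symmetry. The bounds below show that the series converge and that $V_t$ is bounded in $L^p$ for fixed $N,d$.

The laws of $S_t$ thus solve the continuity equation with the square-integrable field $\E[V_t|S_t]$. By the superposition principle \cite[Th.~8.2.1]{AGS}, some process with these marginals moves along that field. By the Minkowski and Jensen inequalities, it remains to prove $\int_0^1\|\cro\theta{V_t}\|_p\dd t\le C\Lambda|\theta|$.

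Put $g=\cro\theta{\Sigma^{-1}D(s)}$, $w=\Sigma^{-1/2}D(s)$ and $c_n=(n+1)(p-1)^{n/2}/\sqrt{n!}$. The $c_n$ are summable. Let $\mathfrak m$ be the measure $\sum_i\Law(D_i)\otimes\mathrm ds$. Diagonalizing $Q$, we find for $|D|\le1$ that
\begin{gather*}
|w|^2\le D^\top(\Sigma+s)^{-1}D\le\frac1{1+s},\qquad\int_0^\infty|w|^2\dd s\le1,\\
q(D):=\int_0^\infty g^2\dd s\le|\theta|^2,\qquad\int g^2\dd\mathfrak m=\theta^\top Q\Sigma^{-1}\theta .
\end{gather*}
Note also that $\|Q\Sigma^{-1}\|\le\min(N,1/t)$.

\subsection*{The centred part}
By Cauchy--Schwarz, $\|\cro\theta{T_n(D)}\|_{L^p(\xi)}\le c_nq(D)^{1/2}$. Apply the first inequality of \eqref{eq:MZ} given $\xi$, then Minkowski's inequality in $\xi$, then the second inequality of \eqref{eq:MZ}. We obtain
\[\|\cro\theta{V_t'}\|_p\le C\Big\|\sum_iq(D_i)\Big\|_{p/2}^{1/2}\le C|\theta|t^{-1/2},\]
which is integrable.

\subsection*{The mean part in general}
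We have $\|\cro\theta{V''_t}\|_p\le\sum_{n\ge3}c_nb_n(t)$, where $b_n(t)=|\int g\,w^{\otimes n}\dd\mathfrak m|$. For a tensor $A$ of unit norm and $n\ge3$, $\cro A{w^{\otimes n}}^2\le|A(w,\cdot)|^2(1+s)^{-2}$. For fixed $s$, the sum over $i$ of the means of $ww^\top$ is at most $2Q\Sigma^{-1}$. Hence $\int\cro A{w^{\otimes n}}^2\dd\mathfrak m\le2\|Q\Sigma^{-1}\|$. By Cauchy--Schwarz, $b_n(t)\le\sqrt2|\theta|\min(N,1/t)$. This proves the claim with $\Lambda=\log(N+1)$.

\subsection*{The mean part with decaying coordinates}
Assume $|Y_{i,n}|\le n^{-4/5}$. By Cauchy--Schwarz in $(t,D,s)$,
\[\Big(\int_0^1b_n\dd t\Big)^2\le\int_0^1\!\!\int s^{-1/2}g^2\dd\mathfrak m\dd t\ \cdot\int_0^1\!\!\int s^{1/2}|w|^6\dd\mathfrak m\dd t .\]
The first factor equals $\sqrt{2\pi}\int_0^1\theta^\top Q(I+tQ)^{-3/2}\theta\dd t\le C|\theta|^2$. Let $\psi_i(t)=D_i^\top(I+tQ)^{-1}D_i\le1$, which is nonincreasing in $t$. For $D=D_i$ we have $|w|^2\le(1+s)^{-1}\psi_i(t/(1+s))$. So the second factor is at most $\mathcal I\int_0^\infty s^{1/2}(1+s)^{-2}\dd s$, where
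\[\mathcal I=\int_0^1\sum_i\E\psi_i(t)^3\dd t=\int_0^13r^2\mathfrak n(r)\dd r,\qquad\mathfrak n(r)=\sum_i\E\tau_i,\quad\tau_i=|\{t\le1:\psi_i(t)>r\}| .\]
We bound $\mathfrak n=\mathfrak n(r)\le N$ by a log-determinant argument, of the kind known in online learning as the elliptic potential lemma. Let $M_t=I+\frac12\sum_i\E[(\tau_i\wedge t)D_iD_i^\top]$. Since $M_t\le I+tQ$,
\[\frac{\mathrm d}{\mathrm dt}\log\det M_t=\frac12\sum_i\E\big[\one_{\tau_i>t}D_i^\top M_t^{-1}D_i\big]\ge\frac r2\sum_i\bP(\tau_i>t).\]
Integrating and using Hadamard's inequality,
\[\frac{r\mathfrak n}2\le\log\det M_1\le\sum_{l\ge1}\log(1+2\mathfrak n\,l^{-8/5})\le C\mathfrak n^{5/8}.\]
So $\mathfrak n(r)\le Cr^{-8/3}$ and $\mathcal I\le C$. This proves the claim with $\Lambda=1$. \qed

\end{document}
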